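\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Nonparametric Identification of Random Coefficients in Aggregate Demand Models without Cost Shifters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonparametric identification of market level demand with heterogeneous price sensitivity has so far relied on excluded instruments for prices, usually together with a completeness condition. This paper shows that neither is needed when firms maximize profit. One product characteristic that is independent of the demand and cost shocks can take their place. It may enter both utility and marginal cost, the shocks may be dependent, and oligopoly conduct may be unknown. Under regularity conditions we identify the joint distribution of all random coefficients, including the price coefficient, in the BLP model and in the pure characteristics model. When the tastes for the $J$ products are arbitrarily dependent, a further condition identifies the demand system from $J$ instruments rather than $2J$.
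\end{abstract}

\section{Introduction}

Since Working (1927), economists have learned that demand shifters trace out supply and that it takes cost shifters to trace out demand. Empirical work on differentiated products often does without the latter. The instruments of Berry, Levinsohn and Pakes (1995, BLP) are functions of product characteristics, which move prices by moving markups. A large applied literature has followed this practice because product level cost shifters are hard to find. A researcher who does so would like to know whether her elasticities and welfare calculations could be learned from such data without the logit and normal distributions she used to compute them.

The available theory does not answer this question. Berry and Haile (2014, BH) identify the demand for $J$ products from $2J$ instruments: $J$ exogenous characteristics, and $J$ price instruments that are excluded from demand. They use either a completeness condition, or independence and a supply model with $J$ cost shifters. Dunker, Hoderlein and Kaido (2022, DHK) go on to identify the distribution of the random coefficients, which determines the distribution of welfare effects. Their first step is the completeness argument of BH, so they too need price instruments. Completeness, moreover, is a high level restriction on equilibrium outcomes that cannot be tested (Canay, Santos and Shaikh, 2013). The known ways of economizing on instruments restrict demand, for instance by removing the random coefficient on price (Berry and Haile, 2021).

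We show that exogenous characteristics are enough. We work with the linear random coefficients model of DHK and the log-linear marginal costs of BLP. There is no variable that shifts costs and is excluded from demand, and no completeness condition. The distributions of tastes and of shocks are nonparametric, and demand shocks may be correlated with cost shocks. Prices may come from Bertrand competition under any ownership structure, from collusion, or from anything in between, and the researcher need not know which. Our main results, Theorems \ref{thm:demand} and \ref{thm:rc}, identify the joint distribution of the random coefficients in this setting. They cover the BLP model and the pure characteristics model (PCM) of Berry and Pakes (2007). Theorem \ref{thm:system} allows arbitrary dependence among the tastes for products, at the price of a condition on the shocks.

The argument builds on the textbook lesson. A demand shifter does trace out supply: we show that it identifies the curves in the price--quantity plane along which the cost shock is constant. It also identifies the demand index up to an unknown function of the cost shock. This function is the entire endogeneity problem. Profit maximization pins it down, because along each curve of constant cost shock the firm's optimality condition must hold at every level of demand. A false demand function cannot meet all these restrictions in a market of finite size.

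Our assumptions are not nested in those of DHK. In exchange for their price instruments and completeness, we use full independence instead of mean independence, constant marginal costs, and optimal pricing with a unique monopoly price. Like their analysis of the BLP model, the proof passes through markets in which the rivals of a product are unattractive. Such markets need not be in the support of the characteristics: we give two conditions under which arbitrarily small variation suffices.

\textbf{Related literature:} Besides BH and DHK, the closest papers are those that use the supply side in place of instruments. MacKay and Miller (2025) identify parametric demand by restricting the covariance of demand and cost shocks, and Byrne, Imai, Jain and Sarafidis (2022) use data on costs. Our main results use neither. Borusyak, Chen, Hull and Lei (2026) take the direction opposite to ours: they keep the price instruments and drop the exogeneity of characteristics. Berry and Haile (2024) use micro data to dispense with the instruments for shares, again keeping those for prices. Fox, Kim, Ryan and Bajari (2012), Wang (2023) and Lu, Shi and Tao (2023) treat nonparametric mixing distributions under logit errors, with prices exogenous or instrumented. Compiani (2022) and Monardo (2026) develop nonparametric estimators within the framework of BH.

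Several of our tools are borrowed. Isolating a product by making its rivals unattractive is taken from DHK. Integrating the distribution of outcomes over an additive shifter is a device of BH; see also Matzkin (2008) and Berry and Haile (2018), where each equation has its own shifter. Recovering a scalar shock from its rank goes back to Matzkin (2003) and Imbens and Newey (2009). Analytic continuation of characteristic functions is used by DHK and Masten (2018). Rosse (1970) and Bresnahan (1982) use the pricing condition to learn costs and conduct once demand is known. What is new here is that the pricing condition, combined with a demand shifter, identifies demand itself nonparametrically.

\textbf{Structure of the paper:} Section 2 sets up the model. Section 3 identifies structural demand without price instruments. Section 4 identifies the distribution of random coefficients, and Section 5 gives an outlook. All proofs are in the supplement.

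\section{Preliminaries}

\subsection{Model}

There are $J\ge1$ products and an outside good with utility zero. We omit market subscripts. Consumer $i$ obtains from product $j$ the utility
\begin{equation}\label{eq:u}
U_{ij}=X_j^{(1)}+X_j^{(2)\prime}\beta_i-\alpha_iP_j+\Xi_j+\epsilon_{ij}.
\end{equation}
Here $P_j$ is the price level, $X_j^{(1)}\in\R$ and $X^{(2)}_j\in\R^d$ are observed characteristics, and $\Xi_j$ is unobserved. As in BH and DHK, the coefficient on $X_j^{(1)}$ is non-random and normalized to one. The vector $\theta_i=(\beta_i,\alpha_i,\epsilon_{i1},\dots,\epsilon_{iJ})$ has an unknown distribution $F$, which is the same in all markets. Write $D_j=X_j^{(1)}+\Xi_j$. Each consumer chooses her best alternative, which yields market shares $S=\phi(X^{(2)},D,P)$.

\begin{example}[BLP]\label{ex:blp}
$\epsilon_{ij}=\beta^0_i+e_{ij}-e_{i0}$, where $e_{i0},\dots,e_{iJ}$ are i.i.d.\ Type-I extreme value and independent of $(\beta_i^0,\beta_i,\alpha_i)$.
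\end{example}

\begin{example}[PCM]\label{ex:pcm}
$\epsilon_{ij}=\beta_i^0$ for all $j$. The intercept $\beta_i^0$ may be degenerate.
\end{example}

Marginal costs are unobserved, do not depend on output, and satisfy
\begin{equation}\label{eq:c}
\log C_j=\gamma_jX_j^{(1)}+\Omega_j .
\end{equation}
The coefficient $\gamma_j$ is unknown and may be zero. The shock $\Omega_j$ absorbs an arbitrary function of $X^{(2)}$. Thus every observed characteristic may enter both \eqref{eq:u} and \eqref{eq:c}. It is convenient to put $W_j=\Omega_j-\gamma_j\Xi_j$, so that $\log C_j=\gamma_jD_j+W_j$.

Prices are given by an unknown measurable rule $P=\mathcal P(X^{(2)},D,C,V)$. The unobservable $V$ can describe ownership, conduct or equilibrium selection. The researcher observes the distribution of $(S,P,X)$ across markets. A \emph{structure} consists of $F$, $\gamma$, $\mathcal P$ and the distribution of $(\Xi,\Omega,V)$ given $X$. An object is \emph{identified} if it is the same in any two structures that satisfy the stated assumptions and generate the same distribution of $(S,P,X)$.

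From now on we condition on $X^{(2)}=x$ and drop $x$ from the notation. All assumptions are imposed for almost every $x$.

\begin{ass}\label{as:shocks}
(i) $(\Xi,\Omega,V)$ is independent of $X^{(1)}$, and $E[\Xi]=0$. (ii) For each $j$, $W_j$ has no atoms and its support is an interval. The function $m_j(w)=E[\Xi_j|W_j=w]$ is continuous on the interior $I_j$ of that interval.
\end{ass}

Part (ii) is a regularity condition. It holds, for example, if $(\Xi_j,\Omega_j)$ is bivariate normal with any nonsingular covariance matrix. We do not restrict the sign, size or shape of $m_j$.

\begin{ass}\label{as:pricing}
For every $(\delta,c,v)$ with $\delta\in\R^J$ and $c\in(0,\infty)^J$, the prices $p=\mathcal P(\delta,c,v)$ satisfy $p_k\ge c_k$ for all $k$. For each $j$ there are weights $\lambda_{jk}\in[0,1]$ such that, given the other prices, $p_j$ maximizes
\[
(p_j-c_j)\phi_j(\delta,p)+\sum_{k\ne j}\lambda_{jk}(p_k-c_k)\phi_k(\delta,p)
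\]
over $[c_j,\infty)$.
\end{ass}

The weights are unknown and may vary with $(\delta,c,v)$. Bertrand competition among multiproduct firms, common ownership and joint profit maximization are special cases. Existence of an equilibrium is part of the assumption, but uniqueness is not.

\subsection{Stand-alone demand}

Let $\nu_j=x_j'\beta+\epsilon_j$. If product $j$ had no rivals, its demand would be
\[
G_j(\delta,p)=\Pr(\delta+\nu_j>\alpha p),\qquad \delta\in\R,\ p>0,
\]
where the probability is over consumers. We call $G_j$ the \emph{stand-alone demand}.

\begin{ass}\label{as:tastes}
For each $j$:
\begin{enumerate}
\item[(i)] $\alpha>0$ almost surely and $E[(1+|\nu_j|)/\alpha]<\infty$.
\item[(ii)] $G_j$ is continuously differentiable, with $\partial_\delta G_j>0$ and $\partial_pG_j<0$.
\item[(iii)] For all $\delta\in\R$ and $c\ge0$, the profit $(p-c)G_j(\delta,p)$ has a unique maximizer $\rho_j(\delta,c)$. The function $\pi\mapsto\pi\Pr(1/\alpha\ge\pi)$ also has a unique maximizer on $(0,\infty)$.
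\item[(iv)] If $\gamma_j>0$, then $e^{\eta|\delta|}\rho_j(\delta,0)\to\infty$ as $\delta\to-\infty$, for every $\eta>0$.
\end{enumerate}
\end{ass}

Part (iii) says that the monopoly price is unique, also in the limit of very high quality. Part (iv) says that the markup on a poor product does not vanish exponentially fast. No parametric form is imposed, and $\alpha$, $\beta$ and $\epsilon$ may be dependent.

The usual specification satisfies the assumption at all parameter values. Let $(\beta^0,\beta)$ be normal, and let $\alpha$ be independent of it and either constant or lognormal, as in Berry, Levinsohn and Pakes (1999). Lemma \ref{lem:example} shows that Assumption \ref{as:tastes} then holds in Example \ref{ex:blp}, and also in Example \ref{ex:pcm} whenever each $\nu_j$ has positive variance.

\section{Identification of Structural Demand}

We first describe the argument informally, for $J=1$ and $\gamma=0$. Reweight markets so that $X^{(1)}$ is uniform on the real line. An outcome $(S,P)$ is a one-to-one function of $(D,W)$, and $X^{(1)}=D-\Xi$. Hence the regression of $X^{(1)}$ on the outcome is
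\[
Y=D-m(W).
\]
After reweighting, $W$ is independent of $Y$. The position of a market along the curve $\{Y=y\}$, measured as a quantile $u$, therefore reveals the rank of its cost shock. The data thus give share and revenue as functions $s(y,u)$ and $r(y,u)$.

Two functions of $u$ remain unknown: the marginal cost $c(u)$, and the term $m(u)$ in $D=y+m(u)$. Along a demand curve $D$ is constant, so $dy=-m_u\,du$, where subscripts denote derivatives. An optimal price satisfies $dr=c\,ds$ along that curve. Therefore
\begin{equation}\label{eq:reg}
r_u=m_u\,r_y+c\,s_u-c\,m_u\,s_y .
\end{equation}
For fixed $u$, this is a linear equation in three known functions of $y$ whose coefficients do not depend on $y$. If these functions are linearly independent, it determines both $m_u$ and $c$. The theorem below needs no such rank condition and no differentiability of $m$. It also allows for $\gamma\ne0$ and for rivals.

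\begin{ass}\label{as:support}
$X^{(1)}$ has a Lebesgue density, and one of the following holds.
\begin{enumerate}
\item[(i)] The density is positive on $\R^J$.
\item[(ii)] $\Xi=\Xi^0+N$, where $N$ is normal with nonsingular covariance matrix and is independent of $(\Xi^0,W,V)$.
\item[(iii)] $(\Xi,\Omega)$ is bounded, $\mathcal P$ does not depend on $V$, and equilibrium shares and prices are real analytic functions of $(\delta,c)\in\R^J\times(0,\infty)^J$.
\end{enumerate}
\end{ass}

Condition (i) is a large support condition of the kind used by DHK. Under (ii) or (iii), the support of $X^{(1)}$ may be an arbitrarily small ball. Condition (ii) covers jointly normal shocks that are independent of $V$. Condition (iii) allows all observed shares to be bounded away from zero. By the analytic implicit function theorem, its last part holds if demand is analytic and equilibrium prices are continuous in $(\delta,c)$ and solve first order conditions with a nonsingular Jacobian.

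The set on which a stand-alone seller would operate is
\[
\mathcal D_j=\big\{\big(\delta,\rho_j(\delta,e^{\gamma_j\delta+w})\big):\delta\in\R,\ w\in I_j\big\}.
\]

\begin{theorem}\label{thm:demand}
Suppose Assumptions \ref{as:shocks}--\ref{as:tastes} and \ref{as:support} hold. Then, for each $j$ and almost every $x$, the set $\mathcal D_j$ is open and nonempty, and the following are identified: (a) $\mathcal D_j$ and the stand-alone demand $G_j$ on $\mathcal D_j$; (b) $\gamma_j$ and the joint distribution of $(\Xi_j,\Omega_j)$.
\end{theorem}

\begin{remark}
Some restriction on pricing is necessary. Suppose that $\gamma=0$, that the shocks are independent of all characteristics, and that prices are a fixed multiple of costs with finite mean. For any $a>0$, replace $\alpha$ by $\alpha+a$, $\Xi_j$ by $\Xi_j+a(P_j-E[P_j])$, and $\epsilon_j$ by $\epsilon_j+aE[P_j]$. Utilities are unchanged, and the new shocks are again independent of $X$.
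\end{remark}

\begin{remark}
Optimal pricing is not enough if the market is unbounded. A monopolist with demand $e^{\delta-\alpha p}$ and $\gamma=0$ charges $c+1/\alpha$. Her price is again a function of the shocks alone, and every larger $\alpha$ fits the data. In a discrete choice model, shares are bounded and markups must eventually respond to demand. This agrees with Armstrong (2016), who shows that characteristics become weak instruments when markups converge to constants as $J$ grows. Here $J$ is fixed.
\end{remark}

\section{Identification of the Random Coefficient Distribution}

A seller with positive cost operates only where demand is elastic. The set $\mathcal D_j$ is therefore a proper subset of the domain of $G_j$, however much the characteristics vary. We extend $G_j$ beyond it by analyticity.

\begin{ass}\label{as:extra}
(i) For each $p$, the function $G_1(\cdot,p)$ is real analytic on $\R$. (ii) The support of $X_1^{(2)}$ contains an open ball, and $E[e^{\eta\|\beta\|}]<\infty$ for some $\eta>0$.
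\end{ass}

Part (i) holds whenever $\nu_1$ is the sum of an arbitrary variable and a logistic or nondegenerate normal variable that is independent of it and of $\alpha$, jointly. Part (ii) concerns the characteristics of one product only. It places no moment condition on $\alpha$ or $\epsilon$.

\begin{theorem}\label{thm:rc}
Suppose Assumptions \ref{as:shocks}--\ref{as:tastes}, \ref{as:support} and \ref{as:extra} hold. Then the joint distribution of $(\beta,\alpha,\epsilon_1)$ is identified.
\end{theorem}

\subsection{BLP model}

With logit errors, Assumption \ref{as:extra} (i) is automatic.

\begin{corollary}\label{cor:blp}
In Example \ref{ex:blp}, suppose Assumptions \ref{as:shocks}--\ref{as:tastes}, \ref{as:support} and \ref{as:extra} (ii) hold. Then the joint distribution of $(\beta^0,\beta,\alpha)$ is identified. So are the demand system $\phi$ at all prices and characteristics, and the value of $\Xi$ in each market.
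\end{corollary}

All elasticities follow, as does the distribution across consumers of the welfare effect of any change in prices or characteristics. Since no particular model of conduct has been used, the identified demand can serve to compare such models.

\subsection{Pure characteristics model and unknown tastes for products}

The same conditions cover models without logit errors.

\begin{corollary}\label{cor:pcm}
Suppose the assumptions of Theorem \ref{thm:rc} hold. Then $F$, and hence $\phi$, is identified in each of the following cases: (a) the PCM of Example \ref{ex:pcm}; (b) $\epsilon_1,\dots,\epsilon_J$ are i.i.d.\ conditional on $(\beta,\alpha)$, with unknown conditional distribution.
\end{corollary}

These are the two classes for which DHK identify $F$ using price instruments and completeness.

\subsection{Arbitrarily dependent tastes for products}

If the dependence among $\epsilon_1,\dots,\epsilon_J$ is unrestricted, the stand-alone demands no longer determine $\phi$. We then use the markets in which all products compete. Let $m(w)=E[\Xi|W=w]$, now a vector, and let $Q(w)$ be the conditional distribution of $\Xi-m(w)$ given $W=w$.

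\begin{condition}\label{cond}
(i) $V$ is independent of $(\Xi,\Omega)$. There is a measurable map that returns $(\delta,c)$ from the shares and prices generated by $(\delta,c,v)$, for all $(\delta,c,v)$. (ii) $m(W)=M(Q(W))$ almost surely, for some measurable function $M$.
\end{condition}

The map in (i) need not be known. It exists if demand is invertible (Berry, Gandhi and Haile, 2013), conduct is the same in all markets, and the first order conditions can be solved for costs. Part (ii) holds if $m$ is zero. It also holds, for arbitrary $m$, if different values of $w$ give different distributions $Q(w)$. An example is a conditional variance of $\Xi_j$ that is strictly monotone in $W_j$, for each $j$. Part (ii) excludes jointly normal shocks with $m\neq0$, which the preceding results allow.

\begin{theorem}\label{thm:system}
Suppose Assumptions \ref{as:shocks}--\ref{as:tastes}, \ref{as:support} and Condition \ref{cond} hold.
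\begin{enumerate}
\item[(a)] $\Xi$ is identified in almost every market, and $\phi$ is identified at almost every value of $(D,P)$.
\item[(b)] Suppose also that the support of $(D,P)$ has an interior point and that the outside share $\phi_0(\delta,p)$ is real analytic in $\delta$ for each $p$. Then the joint distribution of $(\nu_1,\dots,\nu_J,\alpha)$ is identified for almost every $x$, and hence so is $\phi$ at all $(\delta,p)$.
\item[(c)] If, in addition, the support of $X^{(2)}$ contains an open ball and $E[e^{\eta\|\beta\|}]<\infty$ for some $\eta>0$, then $F$ is identified.
\end{enumerate}
\end{theorem}

Parts (a) and (b) need no variation in $X^{(2)}$. Their only instruments are the $J$ variables $X^{(1)}_1,\dots,X_J^{(1)}$.

\section{Outlook}

When firms maximize profit, exogenous characteristics identify the distribution of tastes in the leading models of aggregate demand, without cost shifters and without parametric distributions. The proofs use the whole conditional distribution of prices and shares. They do not show that the mean restrictions behind the usual GMM estimator suffice. They also say nothing about rates of convergence, which may be slow because the arguments use limits and analytic continuation. Equation \eqref{eq:reg} suggests an estimator whose properties remain to be studied. Finally, we do not know whether Condition \ref{cond} (ii) can be dropped from Theorem \ref{thm:system}.

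\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Armstrong, T. B. (2016). Large market asymptotics for differentiated product demand estimators with economic models of supply. \emph{Econometrica} 84.
\item Berry, S. (1994). Estimating discrete-choice models of product differentiation. \emph{RAND Journal of Economics} 25.
\item Berry, S., A. Gandhi and P. Haile (2013). Connected substitutes and invertibility of demand. \emph{Econometrica} 81.
\item Berry, S. and P. Haile (2014). Identification in differentiated products markets using market level data. \emph{Econometrica} 82.
\item Berry, S. and P. Haile (2018). Identification of nonparametric simultaneous equations models with a residual index structure. \emph{Econometrica} 86.
\item Berry, S. and P. Haile (2021). Foundations of demand estimation. \emph{Handbook of Industrial Organization} 4.
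\item Berry, S. and P. Haile (2024). Nonparametric identification of differentiated products demand using micro data. \emph{Econometrica} 92.
\item Berry, S., J. Levinsohn and A. Pakes (1995). Automobile prices in market equilibrium. \emph{Econometrica} 63.
\item Berry, S., J. Levinsohn and A. Pakes (1999). Voluntary export restraints on automobiles: Evaluating a trade policy. \emph{American Economic Review} 89.
\item Berry, S. and A. Pakes (2007). The pure characteristics demand model. \emph{International Economic Review} 48.
\item Borusyak, K., J. Chen, P. Hull and L. Lei (2026). Nonparametric identification of demand without exogenous product characteristics. arXiv:2512.23211.
\item Bresnahan, T. (1982). The oligopoly solution concept is identified. \emph{Economics Letters} 10.
\item Byrne, D. P., S. Imai, N. Jain and V. Sarafidis (2022). Instrument-free identification and estimation of differentiated products models using cost data. \emph{Journal of Econometrics} 228.
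\item Canay, I., A. Santos and A. Shaikh (2013). On the testability of identification in some nonparametric models with endogeneity. \emph{Econometrica} 81.
\item Caplin, A. and B. Nalebuff (1991). Aggregation and imperfect competition: On the existence of equilibrium. \emph{Econometrica} 59.
\item Compiani, G. (2022). Market counterfactuals and the specification of multiproduct demand: A nonparametric approach. \emph{Quantitative Economics} 13.
\item Dunker, F., S. Hoderlein and H. Kaido (2022). Nonparametric identification of random coefficients in endogenous and heterogeneous aggregate demand models. arXiv:2201.06140.
\item Fox, J., K. Kim, S. Ryan and P. Bajari (2012). The random coefficients logit model is identified. \emph{Journal of Econometrics} 166.
\item Imbens, G. and W. Newey (2009). Identification and estimation of triangular simultaneous equations models without additivity. \emph{Econometrica} 77.
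\item Lu, Z., X. Shi and J. Tao (2023). Semi-nonparametric estimation of random coefficients logit model for aggregate demand. \emph{Journal of Econometrics} 235.
\item MacKay, A. and N. Miller (2025). Estimating models of supply and demand: Instruments and covariance restrictions. \emph{American Economic Journal: Microeconomics} 17.
\item Masten, M. (2018). Random coefficients on endogenous variables in simultaneous equations models. \emph{Review of Economic Studies} 85.
\item Matzkin, R. (2003). Nonparametric estimation of nonadditive random functions. \emph{Econometrica} 71.
\item Matzkin, R. (2008). Identification in nonparametric simultaneous equations models. \emph{Econometrica} 76.
\item Monardo, J. (2026). Scalable nonparametric demand estimation in differentiated product markets. arXiv:2610.08467.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34.
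\item Rosse, J. (1970). Estimating cost function parameters without using cost data: Illustrated methodology. \emph{Econometrica} 38.
\item Wang, A. (2023). Sieve BLP: A semi-nonparametric model of demand for differentiated products. \emph{Journal of Econometrics} 235.
\item Working, E. J. (1927). What do statistical ``demand curves'' show? \emph{Quarterly Journal of Economics} 41.
\end{list}}

\appendix
\section{Supplement}

This supplement contains the proofs. We compare two structures that satisfy the assumptions and generate the same data. Objects of the second structure carry a tilde. We use the following notation, and drop the index $j$ when the product is fixed.

\begin{center}
\begin{tabular}{rl}
$q_j(\delta,c)$: & the stand-alone share $G_j(\delta,\rho_j(\delta,c))$.\\
$r_j(\delta,c)$: & the stand-alone revenue $\rho_j(\delta,c)\,q_j(\delta,c)$.\\
$R_j(\delta)$: & the maximal revenue $r_j(\delta,0)$.\\
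$B_j(\delta)$: & the total willingness to pay $E[(\delta+\nu_j)^+/\alpha]$.\\
$MR_j(\delta,p)$: & the marginal revenue $p+G_j(\delta,p)/\partial_pG_j(\delta,p)$.\\
$\chi_j(s,p)$: & the solution $\delta$ of $G_j(\delta,p)=s$, for $s\in(0,1)$.\\
$T_j(\delta,w)$: & the pair $(q_j,\rho_j)$ evaluated at $(\delta,e^{\gamma_j\delta+w})$.\\
$L_t$: & the law of $(S,P)$ when $X^{(1)}$ is set to $t\in\R^J$.
\end{tabular}
\end{center}

The law $L_t$ is defined for every $t$ by the pricing rule and the distribution of the shocks. By Assumption \ref{as:shocks} (i), it is a version of the conditional law of $(S,P)$ given $X^{(1)}=t$. By Assumption \ref{as:tastes} (i), $B_j(\delta)\to0$ as $\delta\to-\infty$, and $B_j(\delta)=O(\delta)$ as $\delta\to\infty$.

\subsection{Auxiliary results}

\begin{lemma}\label{lem:mono}
Under Assumption \ref{as:tastes}, the following hold for each product.
\begin{enumerate}
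\item[(a)] $\rho$ is continuous on $\R\times[0,\infty)$ and strictly increasing in $c$, with $\rho(\delta,c)>c$ and $MR(\delta,\rho(\delta,c))=c$. If $(p_n-c)G(\delta,p_n)$ converges to the maximal profit, then $p_n\to\rho(\delta,c)$.
\item[(b)] $R$ is positive and nondecreasing, $R\le B$, and
\begin{equation}\label{eq:rev}
0\le R(\delta)-r(\delta,c)\le c\,[q(\delta,0)-q(\delta,c)].
\end{equation}
\item[(c)] There are constants $A>0$ and $s^*>0$ such that, as $\delta\to\infty$, $R(\delta)/\delta\to A$ and $q(\delta,c)\to s^*$ for every $c\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assumption \ref{as:tastes} (ii) implies $0<G<1$. So the maximal profit is at least $G(\delta,c+1)>0$, and $\rho>c$. With $Z=(\delta+\nu)^+/\alpha$ we have
\[
pG(\delta,p)\le E[Z\,1\{Z>p\}].
\]
The right side tends to zero as $p\to\infty$, uniformly for bounded $\delta$. Profit is also at most $p$.

Suppose that $(\delta_n,c_n)\to(\delta,c)$ and that the profit at $p_n$ is within $o(1)$ of the maximum for $(\delta_n,c_n)$. By the bounds just given, $p_n$ stays in a compact subset of $(0,\infty)$. Every limit point maximizes profit at $(\delta,c)$, so $p_n\to\rho(\delta,c)$. This proves continuity and the last claim.

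The first order condition is $MR(\delta,\rho)=c$, so $\rho$ is injective in $c$. Adding the optimality inequalities for costs $c_1$ and $c_2$ gives $(c_2-c_1)[q(\delta,c_1)-q(\delta,c_2)]\ge0$. Hence $\rho$ is strictly increasing in $c$.

(b) The first claims follow from monotonicity of $G$ in $\delta$ and from $pG\le E[Z]$. The left inequality in \eqref{eq:rev} holds because $R$ is the maximal revenue. The right one says that $\rho(\delta,c)$ is at least as profitable as $\rho(\delta,0)$ at cost $c$.

(c) Let $h(\pi)=\Pr(1/\alpha\ge\pi)$ and let $\pi^*$ maximize $\pi h(\pi)$. Put $s^*=h(\pi^*)$ and $A=\pi^*s^*$. Take $1\le\delta_n\to\infty$ and define
\[
Z_n=\frac{1+\nu/\delta_n}{\alpha},\qquad \pi_n=\frac{\rho(\delta_n,c)}{\delta_n},\qquad q_n=q(\delta_n,c)=\Pr(Z_n>\pi_n).
\]
Then $Z_n\to1/\alpha$ almost surely. For $0<\pi<\pi^*$, comparison with the price $\pi\delta_n$ gives
\[
\pi_nq_n\ge(\pi-c/\delta_n)\Pr(Z_n>\pi).
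\]
By Fatou's lemma, $\liminf\Pr(Z_n>\pi)\ge s^*$. Letting $\pi\uparrow\pi^*$ yields $\liminf\pi_nq_n\ge A$.

Since $q_n\le1$, the sequence $\pi_n$ is bounded away from zero. It is also bounded, because $Z_n$ is dominated by the integrable variable $(1+|\nu|)/\alpha$, so that $\pi_nq_n\to0$ along any subsequence with $\pi_n\to\infty$. If $(\bar\pi,\bar q)$ is a limit point of $(\pi_n,q_n)$, the reverse Fatou lemma gives $\bar q\le h(\bar\pi)$. Thus
\[
A\le\bar\pi\bar q\le\bar\pi h(\bar\pi)\le A .
\]
Uniqueness of $\pi^*$ forces $(\bar\pi,\bar q)=(\pi^*,s^*)$. The case $c=0$ gives $R(\delta)/\delta\to A$.
\end{proof}

\begin{lemma}\label{lem:rivals}
Let Assumptions \ref{as:pricing} and \ref{as:tastes} hold. Fix $j$ and $t_j$, and hold the shocks fixed. If $X^{(1)}=t$ and $t_k\to-\infty$ for all $k\ne j$, then $(S_j,P_j)\to T_j(t_j+\Xi_j,W_j)$.
\end{lemma}

\begin{proof}
Along the sequence, $\delta_j$ and $c_j$ are fixed and $\delta_k\to-\infty$ for $k\neq j$. Put
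\[
\eta_1=\Pr(\delta_k+\nu_k>0\text{ for some }k\ne j),\qquad \eta_2=\sum_{k\ne j}B_k(\delta_k).
\]
Both tend to zero. A consumer with $\delta_k+\nu_k\le0$ does not buy $k$ at any positive price. Hence, at all prices with $p\ge c$,
\[
G_j(\delta_j,p_j)-\eta_1\le\phi_j(\delta,p)\le G_j(\delta_j,p_j),\qquad 0\le\sum_{k\ne j}\lambda_{jk}(p_k-c_k)\phi_k(\delta,p)\le\eta_2 .
\]
Comparing the chosen price $p_j$ with $\rho=\rho_j(\delta_j,c_j)$ in Assumption \ref{as:pricing} gives
\[
(p_j-c_j)G_j(\delta_j,p_j)+\eta_2\ge(\rho-c_j)\,[G_j(\delta_j,\rho)-\eta_1].
\]
Lemma \ref{lem:mono} (a) yields $p_j\to\rho$. The bounds on $\phi_j$ then give convergence of the share.
\end{proof}

\begin{lemma}\label{lem:cont}
Under Assumptions \ref{as:shocks} and \ref{as:support}, $L_t=\tilde L_t$ for Lebesgue almost every $t\in\R^J$.
\end{lemma}

\begin{proof}
The equality holds for almost every $t$ at which the density of $X^{(1)}$ is positive. This settles case (i), which is a property of the data. Otherwise each structure satisfies (ii) or (iii). Fix $a\in\R^{2J}$ and let $\Gamma(t)$ be the characteristic function of $L_t$ at $a$. We show that $\Gamma$ is real analytic on $\R^J$.

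The market outcome is a function of $(t+\Xi,W,V)$. Under (ii), integrating out $(\Xi^0,W,V)$ gives $\Gamma(t)=E[b(t+N)]$ for a bounded measurable $b$. The convolution of a bounded function with a normal density is real analytic.

Under (iii), $\Gamma(t)$ is the integral, over a compact set of shocks, of a function that is jointly real analytic in $t$ and the shocks. By compactness, each $t$ has a complex neighborhood to which the integrand extends holomorphically and boundedly, uniformly over the shocks. So $\Gamma$ is again real analytic.

The functions $\Gamma$ and $\tilde\Gamma$ agree on a set of positive Lebesgue measure, and hence everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:demand}}

Fix $x$ and $j$. In this proof $t$, $\Xi$, $W$ and $m$ are the scalars belonging to product $j$, and $\mu$ is the law of $W$.

By Lemma \ref{lem:cont} and Fubini's theorem, for almost every value $t$ of $X_j^{(1)}$ the two structures generate the same law along some sequence on which the other coordinates of $X^{(1)}$ tend to $-\infty$. Lemma \ref{lem:rivals} then shows that
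\begin{equation}\label{eq:same}
T(t+\Xi,W)\quad\text{and}\quad\tilde T(t+\tilde\Xi,\tilde W)\quad\text{have the same law}.
\end{equation}
Since $T$ and $\tilde T$ are continuous, \eqref{eq:same} holds for every $t\in\R$.

\medskip\noindent\emph{Step 1: the set of outcomes.} Write $I=(w_-,w_+)$. By Lemma \ref{lem:mono} (a),
\[
\mathcal D=\{(\delta,p):\rho(\delta,e^{\gamma\delta+w_-})<p<\rho(\delta,e^{\gamma\delta+w_+})\},
\]
with the conventions $e^{-\infty}=0$ and $\rho(\delta,\infty)=\infty$. This is the region strictly between two continuous graphs, the upper one possibly infinite. It is therefore nonempty and open, and it is the interior of its closure.

The map $(\delta,p)\mapsto(G(\delta,p),p)$ is a homeomorphism from $\R\times(0,\infty)$ onto $(0,1)\times(0,\infty)$. Let $\mathcal O$ be the image of $\mathcal D$. Then $T$ is a homeomorphism from $\R\times I$ onto $\mathcal O$, with inverse
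\begin{equation}\label{eq:inv}
\delta=\chi(s,p),\qquad w=\log MR(\delta,p)-\gamma\delta .
\end{equation}
Define a measure on $(0,1)\times(0,\infty)$ by
\[
n(E_1)=\int_\R\Pr\big(T(t+\Xi,W)\in E_1\big)\,dt .
\]
The substitution $\delta=t+\Xi$ shows that $n$ is the image of $d\delta\otimes\mu$ under $T$. So $n$ is $\sigma$-finite and concentrated on $\mathcal O$, and its support is the closure of $\mathcal O$. Hence $\mathcal O$ is the interior of the support of $n$. By \eqref{eq:same}, $n=\tilde n$, and so $\mathcal O=\tilde{\mathcal O}$.

\medskip\noindent\emph{Step 2: the demand index up to a function of the cost shock.} For Borel sets $E_0$ and $E_1$, the same substitution gives
\begin{align}
\int_{E_0}\Pr\big(T(t+\Xi,W)\in E_1\big)\,dt
&=\iint 1\{T(\delta,w)\in E_1\}\Pr(\delta-\Xi\in E_0|W=w)\,d\delta\,\mu(dw)\notag\\
&=\int_{E_1}K(o,E_0)\,n(do),\label{eq:kernel}
\end{align}
where $K(T(\delta,w),\cdot)$ is the law of $\delta-\Xi$ given $W=w$. The left side is the same in both structures. Since $n$ is $\sigma$-finite and the Borel sets are countably generated, $K(o,\cdot)=\tilde K(o,\cdot)$ for $n$-almost every $o$. Taking means,
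\begin{equation}\label{eq:Y}
\delta-m(w)=\tilde\delta-\tilde m(\tilde w)\qquad\text{whenever }T(\delta,w)=\tilde T(\tilde\delta,\tilde w)\in\mathcal O .
\end{equation}
This holds first $n$-almost everywhere, and then on all of $\mathcal O$ by continuity.

\medskip\noindent\emph{Step 3: the curves of constant cost shock.} Let $F_W$ be the distribution function of $W$. By Assumption \ref{as:shocks} (ii), it is a homeomorphism from $I$ onto $(0,1)$. Define $\Phi:\mathcal O\to\R\times(0,1)$ by
\[
\Phi(T(\delta,w))=\big(\delta-m(w),\,F_W(w)\big).
\]
This is a homeomorphism that carries $n$ to Lebesgue measure. The same is true of $\tilde\Phi$. So $\tilde\Phi\circ\Phi^{-1}$ is a homeomorphism of $\R\times(0,1)$ that preserves Lebesgue measure. By \eqref{eq:Y} it has the form $(y,u)\mapsto(y,\tau_y(u))$, where each $\tau_y$ is a homeomorphism of $(0,1)$.

By Fubini's theorem, $\tau_y$ preserves Lebesgue measure for almost every $y$. The only such homeomorphisms are $u\mapsto u$ and $u\mapsto1-u$. Since $\tau_y(u)$ is continuous in $y$ and $\R$ is connected, one of these two maps, say $\tau$, equals $\tau_y$ for every $y$.

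Put $g=F_{\tilde W}^{-1}\circ\tau\circ F_W$ and $\kappa(w)=\tilde m(g(w))-m(w)$. We have shown that
\begin{equation}\label{eq:key}
T(\delta,w)=\tilde T\big(\delta+\kappa(w),\,g(w)\big)\qquad\text{for all }\delta\in\R,\ w\in I .
\end{equation}
Moreover, $g(W)$ has the law of $\tilde W$, so $E[\kappa(W)]=E[\tilde\Xi]-E[\Xi]=0$.

\medskip\noindent\emph{Step 4: $\kappa$ is constant.} For fixed $w$, write $\tilde\delta=\delta+\kappa(w)$, $c=e^{\gamma\delta+w}$ and $\tilde c=e^{\tilde\gamma\tilde\delta+g(w)}$. By \eqref{eq:key}, shares and revenues agree:
\begin{equation}\label{eq:qr}
q(\delta,c)=\tilde q(\tilde\delta,\tilde c),\qquad r(\delta,c)=\tilde r(\tilde\delta,\tilde c).
\end{equation}
Let $\delta\to\infty$. If $\gamma>0$, then $q(\delta,c)\le R(\delta)/c\le B(\delta)/c\to0$. If $\gamma\le0$, then $c$ stays below some constant $\bar c$. In that case $q(\delta,c)$ lies between $q(\delta,\bar c)$ and $q(\delta,0)$, and converges to $s^*>0$. The same dichotomy holds in the second structure. By \eqref{eq:qr}, $\gamma>0$ if and only if $\tilde\gamma>0$.

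Suppose now that $a=\kappa(w_1)-\kappa(w_2)>0$ for some $w_1,w_2\in I$.

\emph{Case $\gamma,\tilde\gamma\le0$.} Let $\delta\to\infty$. By \eqref{eq:rev} and Lemma \ref{lem:mono} (c),
\[
0\le R(\delta)-r(\delta,c)\le\bar c\,[q(\delta,0)-q(\delta,\bar c)]\to0,
\]
and likewise in the second structure. Thus \eqref{eq:qr} gives $R(\delta)-\tilde R(\delta+\kappa(w))\to0$ for each $w$. Subtracting these relations for $w_1$ and $w_2$ shows that $\tilde R(\delta+a)-\tilde R(\delta)\to0$. Hence $\tilde R(ka)/k\to0$ as the integer $k$ tends to infinity. This contradicts $\tilde R(\delta)/\delta\to\tilde A>0$.

\emph{Case $\gamma,\tilde\gamma>0$.} Let $\delta\to-\infty$. Since $q(\delta,0)=R(\delta)/\rho(\delta,0)$, inequality \eqref{eq:rev} gives
\[
1-\frac{c}{\rho(\delta,0)}\le\frac{r(\delta,c)}{R(\delta)}\le1 .
\]
By Assumption \ref{as:tastes} (iv), $c/\rho(\delta,0)=O(e^{\gamma\delta/2})$, and likewise in the second structure. With $\eta=\min(\gamma,\tilde\gamma)/2$, \eqref{eq:qr} therefore gives
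\[
\log R(\delta)-\log\tilde R(\delta+\kappa(w))=O(e^{\eta\delta})\qquad\text{for each }w .
\]
Subtracting as before, $\log\tilde R(\delta)-\log\tilde R(\delta-a)=O(e^{\eta\delta})$. These terms are summable along $\delta=-ka$, $k=1,2,\dots$. So $\tilde R(-ka)$ stays bounded away from zero. This contradicts $\tilde R(\delta)\le\tilde B(\delta)\to0$.

Both cases are impossible, so $\kappa$ is constant. Since it has mean zero, $\kappa=0$.

\medskip\noindent\emph{Step 5: conclusion.} With $\kappa=0$, \eqref{eq:key} says that
\begin{equation}\label{eq:chi}
\chi=\tilde\chi\quad\text{on }\mathcal O .
\end{equation}
Hence $\mathcal D=\tilde{\mathcal D}$ and $G=\tilde G$ on this set, which proves (a). Since $\mathcal D$ is open, the marginal revenues also agree on it. So $\gamma\delta+w=\tilde\gamma\delta+g(w)$ for all $\delta$ and $w$, which gives $\gamma=\tilde\gamma$ and $g(w)=w$. Thus $T=\tilde T$ on $\R\times I$. Applying the inverse \eqref{eq:inv} to \eqref{eq:same} at $t=0$ shows that $(\Xi,W)$ and $(\tilde\Xi,\tilde W)$ have the same law. As $\Omega=W+\gamma\Xi$, this proves (b). \hfill$\square$

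\subsection{Proofs for Section 4}

\begin{lemma}\label{lem:extra}
Let $\mathcal J$ be a nonempty set of products, and put
\[
H(\delta,p)=\Pr(\delta_j+\nu_j\le\alpha p_j\text{ for all }j\in\mathcal J).
\]
Suppose $\alpha>0$ almost surely in both structures.
\begin{enumerate}
\item[(a)] Suppose that, at a given $x$, $H$ and $\tilde H$ are real analytic in $\delta$ for each $p$ and agree on a nonempty open set. Then $((\nu_j)_{j\in\mathcal J},\alpha)$ has the same law in both structures.
\item[(b)] Suppose that the conclusion of (a) holds for almost every $x$, that the support of $(X_j^{(2)})_{j\in\mathcal J}$ contains an open ball, and that $\|\beta\|$ has an exponential moment in both structures. Then $(\beta,\alpha,(\epsilon_j)_{j\in\mathcal J})$ has the same law in both structures.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $p$ in some open ball, $H(\cdot,p)$ and $\tilde H(\cdot,p)$ agree on an open set, and hence everywhere. So the vector $\nu-\alpha p$, with components in $\mathcal J$, has the same law in both structures.

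Fix a real vector $a\ne0$. Because $\alpha>0$, the function $\zeta\mapsto E[\exp(ia'\nu+i\zeta\alpha)]$ is continuous on the closed upper half plane and holomorphic in its interior. Its two versions agree at the points $\zeta=-a'p$, which fill a real interval. By the reflection principle and the identity theorem, they agree for all real $\zeta$. Continuity covers $a=0$. So the characteristic functions coincide.

(b) For fixed real $a$ and $\zeta$, the function
\[
x\mapsto E\Big[\exp\Big(i\sum_{j\in\mathcal J}a_j(x_j'\beta+\epsilon_j)+i\zeta\alpha\Big)\Big]
\]
is real analytic, by the exponential moment. Its two versions agree almost surely, hence on the support by continuity, and hence everywhere. If $a\ne0$, the vector $\sum_ja_jx_j$ ranges over all of $\R^d$. The characteristic functions of $(\beta,\alpha,(\epsilon_j)_{j\in\mathcal J})$ thus agree on a dense set, and so everywhere.
\end{proof}

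\begin{proof}[\rm\bf Proof of Theorem \ref{thm:rc}]
By Theorem \ref{thm:demand}, $G_1=\tilde G_1$ on the open set $\mathcal D_1$ for almost every $x$. Apply Lemma \ref{lem:extra} with $\mathcal J=\{1\}$ and $H=1-G_1$.
\end{proof}

\begin{proof}[\rm\bf Proof of Corollaries \ref{cor:blp} and \ref{cor:pcm}]
In Example \ref{ex:blp}, $G_1(\cdot,p)$ is a mixture of translates of the logistic function. That function is bounded and holomorphic on the strip $|\mathrm{Im}\,\delta|<\pi/2$, so Assumption \ref{as:extra} (i) holds. Theorem \ref{thm:rc} identifies the law of $(\beta,\alpha,\beta^0+e_1-e_0)$. The variable $e_1-e_0$ is logistic, and its characteristic function has no real zeros. Dividing by it identifies the law of $(\beta^0,\beta,\alpha)$, and hence $\phi$. Mixed logit demand is injective in $\delta$ (Berry, 1994), which gives $D$ and $\Xi$ in each market.

In both cases of Corollary \ref{cor:pcm}, the law of $(\beta,\alpha,\epsilon_1)$ determines $F$.
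\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{thm:system}]
(a) Now $t$, $\Xi$ and $W$ are vectors, and $o=(s,p)$ is the outcome of the whole market. Let $\psi(o)$ and $w(o)$ be the values of $D$ and $W$ given by the map in Condition \ref{cond} (i). Put $n=\int_{\R^J}L_t\,dt$. By Lemma \ref{lem:cont}, $n=\tilde n$. The image of $n$ under $\psi$ is Lebesgue measure, so $n$ is $\sigma$-finite.

Since $V$ is independent of $(\Xi,W)$, the calculation in \eqref{eq:kernel} gives
\[
\int_{E_0}L_t(E_1)\,dt=\int_{E_1}K(o,E_0)\,n(do),
\]
where $K(o,\cdot)$ is the law of $\psi(o)-\Xi$ given $W=w(o)$. As before, $K=\tilde K$ almost everywhere. Equating the means and the centered distributions gives, for $n$-almost every $o$,
\[
\psi(o)-m(w(o))=\tilde\psi(o)-\tilde m(\tilde w(o)),\qquad Q(w(o))=\tilde Q(\tilde w(o)).
\]
Define $\kappa(w)=\tilde m(w)-M(\tilde Q(w))$. By Condition \ref{cond} (ii),
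\begin{equation}\label{eq:kap}
\tilde\psi(o)-\psi(o)=\kappa(\tilde w(o))\qquad\text{for $n$-almost every }o .
\end{equation}
For almost every $t$, \eqref{eq:kap} holds $L_t$-almost surely and $L_t=\tilde L_t$. For such $t$, the law of $\tilde\psi-\psi$ under $L_t$ is that of $\kappa(\tilde W)$, which does not depend on $t$.

Fix $j$. By Fubini's theorem we can choose a sequence of such $t$ with $t_j$ fixed and all other coordinates tending to $-\infty$. Along it, $s_j\in(0,1)$ with probability tending to one, and on that event
\[
\tilde\psi_j-\psi_j=\big[\tilde\psi_j-\tilde\chi_j(s_j,p_j)\big]+\big[\tilde\chi_j(s_j,p_j)-\chi_j(s_j,p_j)\big]+\big[\chi_j(s_j,p_j)-\psi_j\big].
\]
In the first structure, $\psi_j=t_j+\Xi_j$. By Lemma \ref{lem:rivals}, $(S_j,P_j)$ converges almost surely to $T_j(t_j+\Xi_j,W_j)$, which lies in the open set $\mathcal O$ of product $j$. The third bracket therefore tends to zero in probability, by continuity of $\chi_j$. So does the second, by \eqref{eq:chi}. The first bracket tends to zero in probability by the same argument in the second structure, because $L_t=\tilde L_t$.

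Hence $\kappa_j(\tilde W)=0$ almost surely, for every $j$. By \eqref{eq:kap}, $\psi=\tilde\psi$ almost everywhere under $n$. As $X^{(1)}$ has a density, $\psi(S,P)=\tilde\psi(S,P)$ almost surely. This identifies $D$ and $\Xi$. It also gives $\phi(D,P)=S=\tilde\phi(D,P)$ almost surely.

(b) The outside share $\phi_0$ is the function $H$ of Lemma \ref{lem:extra} with $\mathcal J=\{1,\dots,J\}$. It is continuous because each $G_j$ is. By (a), $\phi_0=\tilde\phi_0$ on the support of $(D,P)$, which contains an open set. Apply Lemma \ref{lem:extra} (a).

(c) Apply Lemma \ref{lem:extra} (b).
\end{proof}

\subsection{The usual specification}

The following argument uses log-concavity in the manner of Caplin and Nalebuff (1991). It relies on the theorem of Pr\'ekopa (1973) that convolutions and marginals of log-concave functions are log-concave.

\begin{lemma}\label{lem:example}
Let $\alpha$ be lognormal or a positive constant, and let it be independent of $\nu_j$. Suppose each $\nu_j$ is either normal with positive variance, or the sum of a possibly degenerate normal variable and an independent standard logistic variable. Then Assumption \ref{as:tastes} holds.
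\end{lemma}

\begin{proof}
The variable $\nu=\nu_j$ has a bounded, positive, continuous and log-concave density. Its survival function $\bar F$ is therefore log-concave, and its hazard rate $h$ is increasing. In addition $h(u)\le K_0(1+|u|)$ for some constant $K_0$. This is standard for the normal law, and $h\le1$ when there is a logistic component. Since $G(\delta,p)=E[\bar F(\alpha p-\delta)]$, parts (i) and (ii) of the assumption follow.

For (iii), put $z=\log p$. The function $\log\bar F(e^z-\delta)$ is strictly concave in $z$, and $\log(e^z-c)$ is concave. If $\alpha$ is constant, log profit is thus strictly concave in $z$. If $\alpha$ is lognormal and not constant, $G(\delta,e^z)$ is the convolution of $\bar F(e^z-\delta)$ with a normal density. Log profit is then concave, real analytic and not constant, so it is not constant on any interval. In both cases it tends to $-\infty$ at both ends of its domain, and it has a unique maximizer. The same reasoning applies to $\pi\Pr(1/\alpha\ge\pi)$ when $\alpha$ is lognormal. For constant $\alpha$, the unique maximizer is $1/\alpha$.

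For (iv), the elasticity of demand equals one at $p=\rho(\delta,0)$. The function $\alpha p\,h(\alpha p-\delta)$ is increasing in $\alpha$, while $\bar F(\alpha p-\delta)$ is decreasing. Chebyshev's covariance inequality gives
\[
1=\frac{E[\alpha p\,h(\alpha p-\delta)\,\bar F(\alpha p-\delta)]}{E[\bar F(\alpha p-\delta)]}\le E[\alpha p\,h(\alpha p-\delta)]\le K_0\big(p(1+|\delta|)E[\alpha]+p^2E[\alpha^2]\big).
\]
Hence $\rho(\delta,0)\ge K_1/(1+|\delta|)$ for some $K_1>0$, which implies (iv).
\end{proof}

\end{document}
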